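# A sharp Oka principle for singular Stein $G$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwarz proved that the holomorphic and the "strongly continuous" twisted forms of a Stein $G$-manifold have the same classification. We prove a parametric Oka principle, with approximation and interpolation, for arbitrary reduced Stein $G$-spaces. It uses $C^\infty$ families of fibre isomorphisms and needs no local isomorphism hypothesis. For manifolds we also obtain the parametric form of Schwarz's continuous theorem. Two examples show that in general no finite order of differentiability suffices. One of them shows that the infinitesimal lifting hypothesis of Kutzschebauch, Lárusson and Schwarz cannot be dropped.

## 1. Results

Let $G$ be a reductive complex Lie group. Complex spaces are reduced and second countable. A *Stein $G$-space over $Q$* is a Stein space $X$ with a holomorphic $G$-action and a categorical quotient map $p:X\to Q$. Write $X_U=p^{-1}(U)$. The fibres $X_q$ are affine $G$-schemes.

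A *strong $C^r$ isomorphism* $X\to Y$ is a collection of $G$-isomorphisms $X_q\to Y_q$ that acts on $G$-finite functions by matrices of $C^r$ functions of $q$ (see §2). For $r=0$ these are the strong $G$-homeomorphisms of [KLS17, S]. Let $\mathcal A$ be the sheaf on $Q$ of holomorphic $G$-automorphisms of $X$ over $Q$, and $\mathcal A_r$ the sheaf of strong $C^r$ automorphisms. Thus $\mathcal A_0$ is Schwarz's $\mathcal A_c$.

Let $\operatorname{Iso}(X,Y)$ be the space of $G$-biholomorphisms over $Q$, with the compact-open topology. Let $\mathbf{Iso}^r$ be the simplicial set whose $n$-simplices are families of strong isomorphisms that are jointly $C^r$ in $(q,t)\in Q\times\Delta^n$. Let $\mathbf{Iso}^r_{\rm hol}\subset\mathbf{Iso}^r$ consist of the $C^r$ families of biholomorphisms. Then $\mathbf{Iso}^0_{\rm hol}$ is the singular complex of $\operatorname{Iso}(X,Y)$.

### Previous results

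The best results I know are the following; see also the survey [KLS22].

* If $X$ is a manifold, $H^1(Q,\mathcal A)\to H^1(Q,\mathcal A_0)$ is bijective (Schwarz [S]).
* If $X,Y$ are manifolds, every strong $G$-homeomorphism is homotopic to a $G$-biholomorphism, provided that $X,Y$ are locally $G$-biholomorphic over $Q$ or that $X$ has the infinitesimal lifting property. For $G$-diffeomorphisms that are biholomorphic on the reduced fibres, no proviso is needed (Kutzschebauch–Lárusson–Schwarz [KLS17, Theorems 1.1–1.4]).
* For singular spaces there is an Oka principle when $X,Y$ are normal and locally $G$-biholomorphic over $Q$ and the action is *generic* [KLS15], [KLS18, §4]. Generic means that the closed free orbits fill the complement of a set of codimension at least two.

The recent parametric principle [KLS25] concerns equivariant maps into manifolds, not isomorphisms over a quotient.

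### New results

**Theorem A.** *Let $X,Y$ be arbitrary Stein $G$-spaces over $Q$.*

1. *The map $H^1(Q,\mathcal A)\to H^1(Q,\mathcal A_\infty)$ is bijective.*
2. *The inclusions $\mathbf{Iso}^0_{\rm hol}\leftarrow\mathbf{Iso}^\infty_{\rm hol}\to\mathbf{Iso}^\infty$ are weak homotopy equivalences. In particular, strongly $C^\infty$ isomorphic spaces are $G$-biholomorphic over $Q$.*
3. *If $X,Y$ are manifolds, locally $G$-biholomorphic over $Q$, then $\mathbf{Iso}^0_{\rm hol}\to\mathbf{Iso}^0$ is a weak homotopy equivalence, and (1) holds for $\mathcal A_0$.*
4. *Let $r=\infty$, or let $r=0$ in the situation of (3). Let $K\subset Q$ be compact and $\mathcal O(Q)$-convex, and let $\mathcal I\subset\mathcal O_Q$ be a coherent ideal with zero set $Z$. Suppose a strong $C^r$ isomorphism $\Phi$ is holomorphic over a neighbourhood of $K\cup Z$. Then $\Phi$ is homotopic to $G$-biholomorphisms that agree with it modulo $\mathcal I$ and approximate it on compact subsets of $X_K$.*

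The last assertion of (3) is Schwarz's theorem, which the proof does not use. The next result shows that the hypotheses of Theorem A are needed.

**Theorem B.** *Let $0\le k<\infty$.*

1. *There is a normal affine $\mathbb C^*$-variety with smooth quotient $Q$ for which $H^1(Q,\mathcal A)\to H^1(Q,\mathcal A_k)$ is not surjective.*
2. *There are a reductive group $G$ and Stein $G$-manifolds $X,Y$ over a convex domain $Q\subset\mathbb C^6$ that are strongly $C^k$ isomorphic but not locally $G$-biholomorphic over $Q$. Moreover, there is no $G$-biholomorphism $X\to Y$ at all.*

So Schwarz's statement fails for singular spaces, and [KLS17, Theorem 1.2] fails without its lifting hypothesis.

**Sources of the methods.** The global argument is the Grauert–Cartan method [C], organised as a descent argument in the style of Brown and Gersten [BG]; compare [FR, St]. Logarithms of strong automorphisms appear in [S, §4], and Proposition 7 adapts [KLS17, §3]. Leiterer [L] found a similar contrast between $C^\infty$ and $C^k$ for similarity of holomorphic matrices. The examples use Brenner's observation [Br] that a monomial can be a continuous combination of other monomials without being a holomorphic one.

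## 2. Families

We use the following standard facts [Sn, H, R]. The space $Q$ is Stein, and $X_U$ is Stein when $U$ is. Each isotypic component $\mathcal R_\lambda\subset p_*\mathcal O_X$ is coherent. Locally over $Q$, the space $X_U$ is a closed $G$-subspace of $U\times V$ for some $G$-module $V$, and the coordinates of $V$ generate the $\mathcal O_U$-algebra $\mathcal R=\bigoplus_\lambda\mathcal R_\lambda$.

Locally, finitely many relations among these generators suffice. Indeed, the relations of bounded degree form coherent sheaves, and $\mathcal O(K)\otimes\mathbb C[V]$ is Noetherian for suitable compact Stein neighbourhoods $K$, by Frisch's theorem.

The coordinate ring of $X_q$ is $R(q)=\mathcal R_q/\mathfrak m_q\mathcal R_q$. Since $X$ is reduced, a section of $\mathcal R$ that vanishes in every $R(q)$ is zero. We identify a $G$-biholomorphism $\Phi$ over $U$ with the equivariant algebra isomorphism $(\Phi^{-1})^*:\mathcal R^X\to\mathcal R^Y$.

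Let $P$ be a compact convex polytope and $r\in\{0,\infty\}$. For a nuclear Fréchet space $E$ we have $C^r(P,E)=C^r(P)\widehat\otimes E$. This gives the following lifting property [T].

**(Lift)** If $E\to F$ is a continuous linear surjection of nuclear Fréchet spaces, every $C^r$ map $P\to F$ lifts to a $C^r$ map $P\to E$.

We use four classes $\mathcal C$ of functions on open subsets of $Q\times P$:

* $C^r$: functions that extend to $C^r$ functions in local embeddings;
* $\mathcal O^r$: functions given locally by $C^r$ maps from $P$ to $\mathcal O(U)$.

By (Lift), $\mathcal O^r\subset C^r$.

A *family of class $\mathcal C$* is a collection of $G$-linear maps $\phi_{q,t}:R^X(q)\to R^Y(q)$ with the following property. For each $\lambda$, and local generators $f_j$ of $\mathcal R^X_\lambda$ and $f'_i$ of $\mathcal R^Y_\lambda$, we locally have
$$\phi_{q,t}f_j=\sum_i a_{ij}(q,t)f_i',\qquad a_{ij}\in\mathcal C .$$
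We call $(a_{ij})$ a *matrix* of $\phi$. For algebra homomorphisms and derivations, it suffices to check the condition on algebra generators.

Families can be composed. Families of isomorphisms can be inverted, since their matrices in minimal generators at a point are invertible near that point.

When $P$ is a point, the families of algebra isomorphisms of class $C^r$ are the strong $C^r$ isomorphisms. The same definition is used for finite $r$. Those of class $\mathcal O^r$ are the $G$-biholomorphisms, because identities in $\mathcal R$ can be checked on fibres. By (Lift), families of isomorphisms of class $\mathcal O^0$ on $Q\times P$ are exactly the continuous maps $P\to\operatorname{Iso}(X,Y)$.

For $K\subset Q$ compact, or $K=Q$, let $\mathcal S_{\mathcal C}(K)$ be the simplicial set whose $n$-simplices are germs along $K\times\Delta^n$ of families of isomorphisms. So
$$\mathbf{Iso}^r=\mathcal S_{C^r}(Q),\qquad \mathbf{Iso}^r_{\rm hol}=\mathcal S_{\mathcal O^r}(Q).$$
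For $Y=X$ we obtain a simplicial group $\mathcal G_{\mathcal C}(K)$. Any vertex of $\mathcal S(K)$ identifies it with $\mathcal G(K)$, so these are all Kan complexes. A simplex of $\mathcal G(K)$ is *based* at a vertex $v$ of $\Delta^n$ if its restriction to $v$ is the identity germ.

**Lemma 1.** *Fix one of the four classes.*

(a) *If $D_s$, $0\le s\le1$, is a family of derivations with parameter space $P\times[0,1]$, then the solution of $\dot g_s=D_sg_s$, $g_0=1$, is a family of automorphisms.*

(b) *Let $\Sigma\subset Q\times P$ be compact. Then $\exp$ is a bijection from germs along $\Sigma$ of families of derivations vanishing on $\Sigma$ to germs of families of automorphisms equal to $1$ on $\Sigma$.*

(c) *If $K$ is compact, every based simplex of $\mathcal G(K)$ is* elementary, *that is, a finite product of exponentials of families of derivations.*

*Proof.* (a) Solve the equation on each finite-dimensional space $R(q)_\lambda$. The solution is multiplicative because the $D_s$ are derivations. Locally in $(q,t)$, a partition of unity in $s$ gives a matrix of $D_s$ for all $s$. The corresponding linear matrix equation then gives a matrix of $g_s$ of the required class.

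(b) Suppose $g_{q_0,t_0}=1$. Choose a finite sum $\mathcal M$ of sheaves $\mathcal R_\lambda$ that generates $\mathcal R$ near $q_0$, and minimal generators $f_1,\dots,f_m$ of $\mathcal M$ at $q_0$. Near $q_0$ we have $R(q)=\mathbb C[x_1,\dots,x_m]/J_q$, where $J_q$ is generated in degrees $\le N$ for some fixed $N$.

A matrix $a$ of $g$ equals $I$ at $(q_0,t_0)$, and the linear substitution $a(q,t)$ preserves $J_q$. When $a$ is close to $I$, the derivation of $\mathbb C[x]$ defined by $\log a$ agrees in degrees $\le N$ with the logarithmic series of this substitution. It therefore preserves $J_q$ and induces a derivation $D$ of $R(q)$. On $\mathcal M(q)$, this derivation is the logarithmic series of $g$. Hence $D$ is equivariant and $\exp D=g$.

Any family of derivations that vanishes at $(q_0,t_0)$ has a small matrix nearby, so it is recovered from its exponential by the same series. The local logarithms are therefore unique as germs, and they glue.

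(c) Take the base vertex of the simplex $c$ as origin. The family $c(st)^{-1}c(s't)$, with parameters $(t,s,s')$, equals $1$ where $s=s'$. By (b) and compactness, for large $k$ every factor of
$$c(t)=\prod_{i=1}^k c\big(\tfrac{i-1}kt\big)^{-1}c\big(\tfrac ikt\big)$$
is an exponential. ∎

Let $\mathcal L$ be the sheaf of equivariant $\mathcal O_Q$-linear derivations of $\mathcal R$. Evaluation on algebra generators embeds it locally in a finite sum of sheaves $\mathcal R_\lambda$. The image is cut out by equivariance and by the finitely many differentiated relations. So $\mathcal L$ is coherent.

**Lemma 2.** *Let $K$ be compact and $\mathcal O(Q)$-convex, and let $\xi_1,\dots,\xi_m\in\mathcal L(Q)$ generate $\mathcal L$ near $K$.*

(a) *Every family of derivations of class $\mathcal O^r$ near $K\times P$ has the form $\xi u=\sum u_k\xi_k$, with $u\in C^r(P,\mathcal O(U)^m)$ for some Runge Stein neighbourhood $U$ of $K$.*

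(b) *If $c\in\mathcal G_{\mathcal O^r}(K)$ is elementary, there is a sequence of elementary $\tilde c\in\mathcal G_{\mathcal O^r}(Q)$ with $c\tilde c^{-1}\to1$ over a fixed neighbourhood $U$ of $K$. This means that, for any generators of any $\mathcal R_\lambda$ over a Stein open set $U'\subset U$, suitable matrices tend to $I$ in $C^r(\Delta^n,\mathcal O(U'))$.*

*Proof.* (a) The family is a $C^r$ map into the Fréchet space $\mathcal L(U)$. Apply Cartan's Theorem B and (Lift).

(b) Write $c=\prod\exp(\xi u_i)$. Approximate each $u_i$ by $\tilde u_i\in C^r(\Delta^n)\otimes\mathcal O(Q)^m$, and put $\tilde c=\prod\exp(\xi\tilde u_i)$. Substituting fixed matrices for the $\xi_k$ in the formula for $c\tilde c^{-1}$ gives the required matrices. ∎

## 3. Splitting

A *box* in $\mathbb C^N$ is a product of $2N$ real intervals; compact boxes may be degenerate. Suppose a holomorphic map $f:Q\to\mathbb C^N$ embeds an open set $\Omega\subset Q$ as a closed subspace of an open box. For a compact box $\Gamma$ inside that open box, call $K_\Gamma=\Omega\cap f^{-1}(\Gamma)$ a *block*. Blocks are $\mathcal O(Q)$-convex. The usual construction of analytic polyhedra gives an exhaustion of $Q$ by blocks $K_j\subset\operatorname{int}K_{j+1}$.

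If a hyperplane on which one real coordinate is constant cuts $\Gamma$ into boxes $\Gamma',\Gamma''$, we call $K_{\Gamma'}$ and $K_{\Gamma''}$ *adjacent*.

**Lemma 3.** *Fix one of the four classes and a base vertex of $\Delta^n$.*

(a) *If $A,B$ are adjacent blocks, every based $c\in\mathcal G(A\cap B)_n$ equals $ab^{-1}$ for some $a\in\mathcal G(A)_n$ and $b\in\mathcal G(B)_n$.*

(b) *Given based $c_j\in\mathcal G(K_j)_n$, there are $a_j\in\mathcal G(K_j)_n$ with $c_j=a_ja_{j+1}^{-1}$ near $K_j$ for all $j$.*

*Proof.* Consider first the classes $C^r$. Take the base vertex as origin. A based germ $c$ along a compact set extends to a based simplex over $Q$ by the formula
$$(q,t)\mapsto c(q,\chi(q)t),\tag{1}$$
where $\chi$ is a cut-off function. This proves (a). For (b), put $a_1=1$ and let $a_{j+1}$ be a global based extension of $c_j^{-1}a_j$.

Now consider the classes $\mathcal O^r$.

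(a) Choose generators $\xi_k$ of $\mathcal L$ near $A\cup B$. The maps $\operatorname{ad}\xi_k$ are $\mathcal O_Q$-linear. Choose matrices $\gamma_k$ for them, and extend these holomorphically to a neighbourhood of $\Gamma$ in $\mathbb C^N$. Write $c=\prod\exp(\xi u_i)$. By (Lift), extend the $u_i$ to a neighbourhood of $\Gamma'\cap\Gamma''$.

Let $W',W''$ be the open $\varepsilon$-neighbourhoods of $\Gamma',\Gamma''$ in the maximum norm of $\mathbb R^{2N}$, with $\varepsilon$ small, and let $W=W'\cap W''$. There are bounded linear operators
$$T':H^\infty(W)\to H^\infty(W'),\qquad T'':H^\infty(W)\to H^\infty(W''),\qquad T'h-T''h=h .$$
To construct them, suppose the cut is in the variable $z_1$. Let $\chi(z_1)$ be smooth, equal to $0$ near $\overline{W'\setminus W''}$ and to $1$ near $\overline{W''\setminus W'}$. Put $T'h=\chi h-v$ and $T''h=(\chi-1)h-v$, where $v$ is the Cauchy transform in $z_1$ of $h\,\partial\chi/\partial\bar z_1$.

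Approximate the $u_i$ on $\overline W$ by polynomials $\tilde u_i$ with coefficients in $C^r(\Delta^n)$, and put
$$g_s=\prod\exp(s\,\xi u_i)\cdot\Big(\prod\exp(s\,\xi\tilde u_i)\Big)^{-1}.$$
The second factor is global, so it suffices to split $g_1$.

Replacing $\xi$ by $\gamma$ in this formula gives a matrix $M_s$ of $\operatorname{Ad}g_s$. It is uniformly as close to $I$ on $W$ as we wish. By the product rule, $\dot g_sg_s^{-1}=\xi w_s$, where $w$ is a $C^r$ function of $(t,s)$ with values in $H^\infty(W)^m$. The equation
$$T'h-M_sT''h=w_s,\qquad\text{that is,}\qquad h-(M_s-I)T''h=w_s,$$
is solved by a Neumann series, and the solution is $C^r$ in $(t,s)$.

By Lemma 1(a), solve $\dot a=(\xi T'h)a$ near $A$ and $\dot b=(\xi T''h)b$ near $B$, with $a_0=b_0=1$. Then $g_sb_s$ and $a_s$ satisfy the same initial value problem. Hence $g_1=a_1b_1^{-1}$.

(b) Near each $K_j$, fix generators of a finite sum of sheaves $\mathcal R_\lambda$ that generates $\mathcal R$. Put $b_1=1$. By Lemmas 1(c) and 2(b), choose global elementary $b_{k+1}$ inductively so that $e_k=b_k^{-1}c_kb_{k+1}$ is close to $1$ in the following sense. On each $K_j$ with $j\le k$, it has a matrix within $2^{-k}$ of $I$, including $t$-derivatives of order $\le\min(k,r)$.

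The matrices of $e_{j+1}e_{j+2}\cdots$ and their inverses then converge over $\operatorname{int}K_{j+1}$. The limits preserve the relations, so they define a family of automorphisms of class $\mathcal O^r$. Put $a_j=b_je_je_{j+1}\cdots$. Then $a_ja_{j+1}^{-1}=b_je_jb_{j+1}^{-1}=c_j$. ∎

## 4. From local to global

**Proposition 4.** *Let $\mathcal C\subset\mathcal C'$ be two of the four classes. Suppose $\mathcal S_{\mathcal C}(K)\to\mathcal S_{\mathcal C'}(K)$ is a weak equivalence whenever $K$ is a point. Then it is a weak equivalence for every block $K$ and for $K=Q$.*

*Proof.* **Step 1: two fibrations.** For either class, consider the maps
$$\mu:\mathcal G(A)\times\mathcal G(B)\to\mathcal G(A\cap B),\qquad(a,b)\mapsto ab^{-1},$$
$$\mu_\infty:\prod_j\mathcal G(K_j)\to\prod_j\mathcal G(K_j),\qquad(a_j)\mapsto(a_ja_{j+1}^{-1}).$$
They are the orbit maps of $1$ for the actions $c\mapsto acb^{-1}$ and $(c_j)\mapsto(a_jc_ja_{j+1}^{-1})$. An orbit map of a simplicial group is a Kan fibration onto its image [GJ, V.2].

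A simplex with one vertex in the image can be translated to a based simplex, so it lies in the image by Lemma 3. Thus the images are unions of components, and both maps are Kan fibrations.

**Step 2: Mayer–Vietoris.** Let $A,B$ be adjacent and $C=A\cap B$. We claim that
$$\mathcal S(A\cup B)\to\mathcal S(A)\times^h_{\mathcal S(C)}\mathcal S(B)\tag{2}$$
is a weak equivalence. This is trivial if $\mathcal S(A)$ or $\mathcal S(B)$ is empty. Otherwise choose vertices $\alpha,\beta$ in them.

The map $\mathcal S(C)^2\to\mathcal G(C)$, $(x,y)\mapsto\alpha^{-1}xy^{-1}\beta$, is isomorphic to a product projection. Its fibre over $\alpha^{-1}\beta$ is the diagonal. Its composite with $\mathcal S(A)\times\mathcal S(B)\to\mathcal S(C)^2$ is identified with $\mu$, and has fibre $\mathcal S(A\cup B)$ over the same vertex. Both maps are fibrations, so $\mathcal S(A\cup B)$ is the homotopy pullback of the diagonal. This proves the claim.

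**Step 3: blocks.** We use induction on the real dimension of $\Gamma$. In dimension zero, $K_\Gamma$ is a point or empty. Otherwise, let $I_0$ be a nondegenerate factor of $\Gamma$. For a compact interval $I\subset I_0$, let $K_I$ be the corresponding smaller block.

Fix a vertex $\sigma\in\mathcal S_{\mathcal C'}(K_\Gamma)$. Let $H(I)$ be the homotopy fibre of $\mathcal S_{\mathcal C}(K_I)\to\mathcal S_{\mathcal C'}(K_I)$ over $\sigma$. By induction, every $H(\{x\})$ is contractible. By (2), restriction therefore gives weak equivalences
$$H([a,c])\to H([a,b])\times H([b,c]).$$
Moreover, $H(\{x\})$ is the direct limit of the $H(I)$ as $I$ runs over the neighbourhoods of $x$ in $I_0$.

Take any map $\partial\Delta^k\to H(I_0)$, $k\ge0$. By compactness, it extends over $\Delta^k$ in $H(I)$ for all sufficiently short $I$. It therefore extends in $\prod H(I_i)$ for a fine subdivision of $I_0$, and hence in $H(I_0)$. So $H(I_0)$ is contractible for every $\sigma$.

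**Step 4: exhaustion.** We may assume $\mathcal S_{\mathcal C'}(Q)\ne\emptyset$. By Step 3 there are vertices $\alpha_j\in\mathcal S_{\mathcal C}(K_j)$, and the maps $\mathcal G_{\mathcal C}(K_j)\to\mathcal G_{\mathcal C'}(K_j)$ are weak equivalences. Their product is one too, since all the factors are Kan complexes. For both classes, $\mathcal S(Q)$ is the fibre of the fibration $\mu_\infty$ over $(\alpha_j^{-1}\alpha_{j+1})_j$. Hence the map of fibres is a weak equivalence. ∎

## 5. The local comparison

**Lemma 5.** *The value at $q$ of a strong $C^\infty$ isomorphism is also the value of a holomorphic isomorphism defined near $q$. The same holds for derivations.*

*Proof.* Let $u$ be a smooth germ on a reduced analytic germ $Z\subset(\mathbb C^n,0)$. Extend $u$, take its Taylor series, and set $\bar z=0$. This gives an element $\hat u\in\widehat{\mathcal O}_Z$.

We check that $\hat u$ does not depend on the extension. Suppose $u|_Z=0$, and let $Z_i$ be an irreducible component, of dimension $d$. Resolution of singularities gives a holomorphic germ $\pi:(\mathbb C^d,0)\to Z_i$ of generic rank $d$, and the chain rule gives $\pi^*\hat u=0$. The ring $\widehat{\mathcal O}_{Z_i}$ is a domain of dimension $d$. The map $\pi^*$ is injective on it, since otherwise its image would have dimension $<d$ and $\pi$ would have rank $<d$. So $\hat u$ vanishes on every component, and $\hat u=0$.

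Thus $u\mapsto\hat u$ is a ring homomorphism that commutes with holomorphic pullback.

Next let $\mathcal F$ be a finite sum of sheaves $\mathcal R_\lambda$, with sections $s_\alpha$, and let $u_\alpha$ be smooth functions near $q$. Suppose $\sum u_\alpha s_\alpha$ vanishes in every nearby fibre. We claim that
$$\sum\hat u_\alpha s_\alpha=0\quad\text{in }\widehat{\mathcal F}_q.\tag{3}$$
Fix $k$. On a small Stein neighbourhood $U$, choose holomorphic $u'_\alpha\equiv\hat u_\alpha \bmod\mathfrak m_q^k$, and put $s=\sum u'_\alpha s_\alpha$. The smooth function $\sum(u_\alpha\circ p)s_\alpha$ vanishes on the reduced space $X_U$. Hence, at every $x\in X_q$,
$$s\in\mathfrak m_q^k\widehat{\mathcal O}_{X,x}\cap\mathcal O_{X,x}=\mathfrak m_q^k\mathcal O_{X,x}.$$
By Cartan's Theorem B on $X_U$, we can write $s=\sum_{|\beta|=k}z^\beta h_\beta$, where $z$ denotes embedding coordinates centred at $q$ and $h_\beta\in\mathcal O(X_U)$. Projecting the $h_\beta$ to $\mathcal F$ gives $s\in\mathfrak m_q^k\mathcal F_q$. As $k$ is arbitrary, (3) follows.

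Choose finite presentations of $\mathcal R^X$ and $\mathcal R^Y$ whose generators span $G$-modules and generate the same finitely many isotypic types. Matrices $a,b$ define mutually inverse equivariant algebra homomorphisms exactly when finitely many equations $\sum P_\alpha(a,b)s_\alpha=0$ hold. Here the $P_\alpha$ are polynomials, and the $s_\alpha$ are sections of $\mathcal R^X$ or $\mathcal R^Y$.

By (3), a smooth solution gives a formal solution $(\hat a,\hat b)$. Using presentations of the coherent sheaves involved, and extra unknowns, the equations become polynomial equations over $\mathcal O_{Q,q}$. By Artin's theorem [A], a formal solution of such a system is congruent modulo $\mathfrak m_q$ to a convergent one. This is the required isomorphism. For derivations the argument is the same, with linear equations. ∎

**Proposition 6.** *For every $q$, the maps $\mathcal S_{\mathcal O^0}(q)\leftarrow\mathcal S_{\mathcal O^\infty}(q)\to\mathcal S_{C^\infty}(q)$ are weak equivalences.*

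*Proof.* By Lemma 5, either all three are empty or we may assume $X=Y$.

Let $A_q$ be the group of values at $q$ of holomorphic automorphism germs, and $\mathfrak a$ the Lie algebra of values of $\mathcal L_q$. Both act faithfully on a finite-dimensional generating subspace of $R(q)$. The group $A_q$ contains $\exp\mathfrak a$ and normalises $\mathfrak a$. So it has the structure of a Lie group with Lie algebra $\mathfrak a$, where we allow any number of components.

For each of the three classes, Lemma 1(c) writes a simplex as a vertex times $\prod\exp D_i$. By Lemma 5, evaluation at $q$ therefore defines a homomorphism
$$\mathcal G_{\mathcal C}(q)\to\operatorname{Sing}^rA_q$$
to the simplicial group of $C^r$ simplices of $A_q$. It is surjective: a $C^r$ simplex of $A_q$ has a factorisation of the same form, and we can lift it using a linear section $\mathfrak a\to\mathcal L_q$.

By Lemma 1(b), the kernel is isomorphic to the simplicial vector space of families of derivations that vanish on $\{q\}\times\Delta^n$. This is contracted by $(D,\tau)\mapsto\tau D$, where a simplex $\tau$ of $\Delta^1$ is viewed as an affine function $\Delta^n\to[0,1]$. So evaluation is a weak equivalence.

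Finally, $\operatorname{Sing}^\infty A_q\to\operatorname{Sing}^0A_q$ is a weak equivalence by smooth approximation. ∎

**Proposition 7.** *If $X$ is a manifold, then $\mathcal G_{\mathcal O^0}(q_0)\to\mathcal G_{C^0}(q_0)$ is a homotopy equivalence for every $q_0$.*

*Proof.* By the slice theorem we may take $X=\mathbb C^l\times(G\times^HW)$ and $q_0=0$, with $H$ reductive and $W^H=0$. For $0<s\le1$, let $\phi^s$ be the conjugate of a family $\phi$ by the scaling $(y,[g,w])\mapsto(sy,[g,sw])$.

We show that $\phi^s$ extends to $s=0$ in the class of $\phi$, and that $\phi^0$ is of class $\mathcal O^0$. This deforms the larger complex into the smaller one while preserving the smaller one, which proves the proposition.

Choose a $G$-module $V_0$ containing a closed orbit $Gx_0\cong G/H$, and a $G$-module $V_1$ containing $W$ as an $H$-submodule. The components of $e_0=gx_0$ and $e_1=gw$ generate $\mathcal R$. Identify covariants with $H$-equivariant maps on the slice, and write
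$$\phi e_i=c_i+\sum_k a_{ik}f_{ik}\qquad(i=0,1).$$
Here $c_i(q,t)\in V_i^H$, and the $f_{ik}$ are homogeneous polynomial covariants on $W$ of degrees $d_{ik}\ge1$, with values in the $H$-complement of $V_i^H$.

Choose a $G$-equivariant polynomial map $\rho:V_0\to\operatorname{End}V_1$ such that $\rho(x_0)$ is an $H$-projection onto $W$. Apply $\phi$ to the identity $e_1=\rho(e_0)e_1$ and project to $V_1^H$. Since $W$ has no linear invariants, we obtain
$$(1-\rho(c_0))c_1=\sum b_jh_j,$$
where the $h_j$ are homogeneous invariants of degree at least $2$ and the $b_j$ have the class of $\phi$.

At $q=0$ we have $c_0\in(Gx_0)^H$, so $c_0=nx_0$ with $n\in N_G(H)$. The map $\rho(c_0)$ is then $H$-equivariant with image $nW$, so it kills $V_1^H$. Hence $1-\rho(c_0)$ is invertible on $V_1^H$ near $q=0$, and $c_1=\sum b_j'h_j$ there. Suppressing $t$, we get
$$\phi^se_0=c_0(sq)+\sum s^{d_{0k}}a_{0k}(sq)f_{0k},$$
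$$\phi^se_1=\sum s^{\deg h_j-1}b'_j(sq)h_j+\sum s^{d_{1k}-1}a_{1k}(sq)f_{1k}.$$
These formulas extend to $s=0$, where the coefficients are independent of $q$. The limit preserves all relations. It is invertible, by the same argument applied to $\phi^{-1}$. ∎

## 6. Proof of Theorem A

The weak equivalences in (2) and (3) follow from Propositions 4, 6 and 7.

**Classification.** Let $r=\infty$, or let $r=0$ and $X$ be smooth. A cocycle in $\mathcal A$ glues the spaces $X_{U_i}$ to a *holomorphic form* $Y$ of $X$.

The space $Y$ is Stein. Indeed, by Cartan's Theorem A for the $\mathcal R^Y_\lambda$, over each relatively compact open $U\subset Q$ finitely many global functions give a closed embedding $Y_U\to U\times\mathbb C^m$. Together with $\mathcal O(Q)$, they make $Y$ holomorphically separable and holomorphically convex.

Cocycles that are cohomologous in $\mathcal A_r$ give strongly isomorphic forms, which are therefore $G$-biholomorphic over $Q$. This proves injectivity.

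A cocycle in $\mathcal A_r$ glues the fibres of $X$ to a twisted family $E$, and strong $C^r$ isomorphisms to $E$ are defined using its local trivialisations. Call a compact set *good* if over some neighbourhood there are a holomorphic form $Y$ and a strong isomorphism $\theta:Y\to E$.

Suppose $A$ and $B$ are good, with data $(Y_A,\theta_A)$ and $(Y_B,\theta_B)$, and suppose $C=A\cap B$ is a block. Over a Stein neighbourhood of $C$, the map $\theta_B^{-1}\theta_A$ is homotopic to a holomorphic isomorphism $h$. By formula (1), the germ $\theta_B^{-1}\theta_Ah^{-1}$ along $C$ extends to a strong automorphism $e$ of $Y_B$. Then $\theta_Beh=\theta_A$ near $C$. Gluing $Y_A$ to $Y_B$ by $h$ shows that $A\cup B$ is good, with the data near $A$ unchanged.

Sufficiently small sub-blocks of a block are good, so every block is good by subdivision. Taking $A=K_j$ and $B=K_{j+1}$ successively gives data over all of $Q$. This proves surjectivity.

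**Approximation and interpolation.** Call a family *null* if it locally has matrices with entries in $\mathcal I\cdot\mathcal C$. Make three replacements:

* $\mathcal G$ by the families $g$ with $g-1$ null;
* $\mathcal S$ by the families $\phi$ with $\phi-\Phi$ null near $Z$;
* $\mathcal L$ by its coherent Lie subalgebra $\{D:D\mathcal R\subset\mathcal I\mathcal R\}$.

The matrix formulas in Lemma 1 preserve these conditions, and so does formula (1). So do the limits in Lemma 3(b): the sections of $\mathcal I\mathcal R_\lambda$ form a closed subspace, and (Lift) applies. Thus Lemmas 1–3 and Proposition 4 hold with the same proofs.

At points outside $Z$ the local complexes are unchanged. At points of $Z$ they contain $\Phi$ and are contractible, by Lemma 1(b) and the contraction $\tau D$. Hence $\Phi$ is homotopic, in the restricted sense, to a biholomorphism $\Theta$.

Apply the same weak equivalence over a Stein neighbourhood of $K$ on which $\Phi$ is holomorphic. It joins $\Theta^{-1}\Phi$ to $1$ by an edge of class $\mathcal O^r$. By Lemmas 1(c) and 2(b), near $K$ the map $\Theta^{-1}\Phi$ is a limit of global elementary automorphisms $b\equiv1\bmod\mathcal I$. The maps $\Theta b$ prove (4). ∎

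*Remark.* One may prefer to identify two continuous families when they induce the same homeomorphisms. The proof of (3) is unaffected. For the class $C^0$ it uses only formula (1) and conjugation by scalings, and both respect this identification.

## 7. Proof of Theorem B(1)

Choose $n\ge2$ with $2n-4\ge k$. Let $S=(\mathbb C^*)^2$ and $Q=\mathbb C^3\times S$, and put
$$X=\{(u,s,x)\in Q\times\mathbb C^4:\ u_1^nx_1+u_2^nx_2+u_3^nx_3+(u_1u_2u_3)^{n-1}x_4=0\}.$$
The group $\mathbb C^*$ acts by scaling $x$, with quotient $Q$. The singular locus of this hypersurface lies in $\{u=0\}$, which has codimension two in $X$. So $X$ is normal.

The functions
$$a_i=\frac{(u_1u_2u_3)^{n-1}\bar u_i^{\,n}}{\sum_j|u_j|^{2n}}$$
are homogeneous of degree $2n-3$, hence of class $C^k$. In the coordinates $y_i=x_i+a_ix_4$, the equation becomes $\sum_{i\le3}u_i^ny_i=0$. So $(y,x_4)\mapsto(y,\tau x_4)$, $\tau\in\mathbb C^*$, is an action by strong $C^k$ automorphisms.

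Substitute for $\tau$ the cocycle of a line bundle on $S$ whose Chern class generates $H^2(S,\mathbb Z)=\mathbb Z$. This gives a class in $H^1(Q,\mathcal A_k)$. Its restriction to $\{0\}\times S$ is a rank four vector bundle whose first Chern class is a generator.

Near a point of $\{0\}\times S$, a holomorphic automorphism is given by a holomorphic matrix $M$ with $gM=\theta g$. Here $g$ is the row of the four monomials in the equation, and $\theta$ is a holomorphic function. These monomials minimally generate their ideal, so $M(0,s)$ is scalar. Hence a holomorphic cocycle restricts on $\{0\}\times S$ to a bundle $L^{\oplus4}$, whose Chern class is divisible by $4$. Our class is therefore not in the image. ∎

## 8. Proof of Theorem B(2)

The notation of this section is independent of the preceding ones. We construct a $G$-module with quotient $\mathbb C^6$, and a shear of $\mathbb C^6$ that has a strong $C^k$ lift but no holomorphic lift near $0$.

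### 8.1. The module

Put $n=k+2$, $m=n+1$, $N=n+m$, and
$$d=(n,n-1,m,m-1),\qquad(\ell_1,\dots,\ell_4)=(m,m,n,n),\qquad\ell(a)=\sum\ell_ia_i .$$
Since $m$ and $n$ are coprime, the integer vectors $0\le a\le d$ with $\ell(a)=mn$ form the $N$-element set
$$\Pi=\{(i,n-i,0,0):1\le i\le n\}\cup\{(0,0,j,m-j):1\le j\le m\}.$$
Put $\mu=\sum_{a\in\Pi}a$. Then $\mu_i<Nd_i$ for all $i$.

Let $S=\mathrm{SL}_2^4$, and let $P_e$ be the $S$-module of polynomials on $(\mathbb C^2)^4$ of multidegree $e$. A *frame* consists of bases $(v_i,u_i)$ of determinant one of the four planes. It gives dual coordinates $(y_i,z_i)$ and a basis of $P_e$, which we write as
$$z^a:=\prod y_i^{e_i-a_i}z_i^{a_i}.$$

Let $U_0=P_d^*$. For $1\le i\le4$, let $U_i$ be the space of forms of degree $Nd_i$ on the $i$th plane. Put $N_0=N$ and $N_i=1$. A frame determines subspaces $U_j^>\subset U_j^\ge\subset U_j$ and elements $\beta_j\in\Lambda^{N_j}U_j$ as follows.

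| | basis of $U_j^\ge$ | basis of $U_j^>$ | $\beta_j$ |
|---|---|---|---|
| $j=0$ | $(z^a)^*,\ \ell(a)\le mn$ | $(z^a)^*,\ \ell(a)<mn$ | $\bigwedge_{a\in\Pi}(z^a)^*$ |
| $j\ge1$ | $z_j^b,\ b\ge\mu_j$ | $z_j^b,\ b>\mu_j$ | $z_j^{\mu_j}$ |

Put $\beta=\bigotimes\beta_j$, and let $\alpha_j$ be the wedge product of the listed basis of $U_j^>$.

Replacing $u_i$ by $u_i+cv_i$ adds to $z^a$ only monomials with larger exponents. So $\alpha_j$ and $\alpha_j\wedge\beta_j$ depend only on $v$. They are regular on $(\mathbb C^2\setminus0)^4$, hence polynomial in $v$. They are $S$-equivariant and homogeneous in each $v_i$.

Let $E_j=\mathbb C^{r_j}$, where $r_j=\dim U_j^\ge>N_j$, and identify $\Lambda^{r_j}E_j$ with $\mathbb C$. Define
$$V'=(\mathbb C^2)^4\oplus(\mathbb C^2)^4\oplus\bigoplus_{j=0}^4\operatorname{Hom}(U_j,E_j),\qquad W=\bigotimes_{j=0}^4\Lambda^{N_j}E_j,\qquad V=V'\oplus W .$$
Write points of $V$ as $(v,w,F,\eta)$. Define a polynomial map $\omega:V'\to W^*$ by
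$$\omega\big(\textstyle\bigotimes\eta_j\big)=\prod_j\big(F_j(\alpha_j)\wedge\eta_j\big),$$
and define six polynomials on $V$:
$$x_i=\det(v_i,w_i),\qquad\delta=\prod_jF_j(\alpha_j\wedge\beta_j),\qquad\zeta=\omega(\eta).$$

The group $\widehat G=S\times(\mathbb C^*)^8\times\prod\mathrm{GL}(E_j)\times\mathbb C^*$ acts on $V$, with the torus factors scaling the $v_i$, the $w_i$ and $\eta$. The six polynomials are semi-invariants, and the centre of $\widehat G$ rescales them independently.

Let $G\subset\widehat G$ be the subgroup that fixes all six. It is reductive and contains $G'=S\times\prod\mathrm{SL}(E_j)$. In particular, $V^G=0$.

**Lemma 8.** *The map $p=(x,\delta,\zeta):V\to\mathbb C^6$ is the categorical quotient by $G$.*

*Proof.* Take a point where all six functions are nonzero. Using $\widehat G$, arrange that $(v,w)$ is the standard frame and that $F_j|_{U_j^\ge}$ is a fixed isomorphism. Use this isomorphism to identify $E_j$ with $U_j^\ge$.

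Define a one-parameter subgroup $\nu$ of $\widehat G$ as follows. Its $S$-component is $(\operatorname{diag}(t^{\ell_i},t^{-\ell_i}))_i$. Its $(\mathbb C^*)^8$-component cancels the effect of this on $(v,w)$. On $E_j=U_j^\ge$ it acts as its $S$-component does.

In $U_j$, the factors of $\beta_j$ have a common weight. The basis vectors of $U_j^>$ have greater weights, and the remaining basis vectors have smaller weights. So as $t\to0$, the map $F_j$ tends to the coordinate projection $F_j^0$ onto $U_j^\ge$. Also $\beta$ spans the lowest weight space of $W$. Choose the last component of $\nu$ so that this weight is zero.

Then $\nu$ fixes the point $o=(v,w,F^0,\beta)$, where all six functions are nonzero. Hence $\nu$ lies in $G$. Our point tends under $\nu$ to $(v,w,F^0,c\beta)$, and $c\neq0$ because $\zeta\ne0$. The limit thus lies in $\widehat Go$. It follows that every $\widehat G$-invariant regular function on $\{x_1x_2x_3x_4\delta\zeta\ne0\}$ is constant.

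The ring $\mathbb C[V]^G$ is spanned by eigenvectors of $\widehat G/G=(\mathbb C^*)^6$. By the above, each is a constant times a Laurent monomial in the six functions. The exponents are nonnegative, because the six functions are pairwise coprime. Indeed, $x_i$ is irreducible and is the only one involving $w_i$. The function $\zeta$ is the only one involving $\eta$, and it is irreducible since $\omega$ vanishes only in codimension at least two. ∎

### 8.2. An ideal membership problem

Put $\kappa=x_1^{\binom n2}x_3^{\binom m2}$ and
$$g_1=\kappa x_1^n,\qquad g_2=\kappa x_3^m,\qquad f=\kappa x_1^{n-1}x_3^{m-1}.$$

**Lemma 9.**

(a) *There are $G$-equivariant polynomial maps $A_1,A_2:V'\to W$ with $\omega(A_i)=g_i\delta$.*

(b) *No holomorphic germ $A:(V',0)\to W$ satisfies $\omega(A)=f\delta$.*

*Proof.* For a list $\mathbf h=(h^1,\dots,h^N)$ of vectors in $\mathbb N^4$, put $|\mathbf h|=\sum h^l\in\mathbb N^4$. Setting $y=1$, consider the generalised Wronskian
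$$\det\big(\partial_z^{h^l}z^a\big)_{l\le N,\ a\in\Pi}=C_{\mathbf h}\,z^{\mu-|\mathbf h|},\qquad C_{\mathbf h}\in\mathbb Z .$$

Suppose only $\partial_1$ and $\partial_3$ occur. A row then vanishes unless its operator is one of the $N+1$ operators
$$1,\quad\partial_1,\dots,\partial_1^n,\quad\partial_3,\dots,\partial_3^m .$$
A nonzero determinant omits exactly one of them. So it uses all the listed powers of $\partial_1$ or all those of $\partial_3$. Write $f=x^s$, where $s=\big(\binom{n+1}2-1,\,0,\,\binom{m+1}2-1,\,0\big)$. We have shown that
$$C_{\mathbf h}=0\quad\text{whenever }|\mathbf h|\le s.\tag{4}$$

If we omit $\partial_3^m$ or $\partial_1^n$, then $x^{|\mathbf h|}$ equals $g_1$ or $g_2$, respectively. In these two cases $C_{\mathbf h}\ne0$: the matrix is block triangular, with one invertible triangular block and one block equivalent to a Vandermonde matrix.

Identify $\mathbf U=\bigotimes\Lambda^{N_j}U_j$ with the space of alternating $N$-linear maps $P_d^N\to P_{Nd}$. Each $F$ induces a linear map $F_*:\mathbf U\to W$, and $\omega(F_*\beta)=\delta$.

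(a) Let $\partial_{w_i}$ be the directional derivative along $w_i$ in the $i$th plane. Define an $S$-equivariant polynomial map $(v,w)\mapsto T_{\mathbf h}\in\mathbf U$ by
$$T_{\mathbf h}(\psi_1,\dots,\psi_N)=\prod_i\det(v_i,\cdot)^{|\mathbf h|_i}\ \det\big(\partial_w^{h^l}\psi_{l'}\big)_{l,l'} .$$

In the frame $u_i=w_i/x_i$ we have $\det(v_i,\cdot)=z_i$ and $\partial_{w_i}=x_i\partial_{z_i}$. So $T_{\mathbf h}$ is a combination of terms
$$(z^{a^1})^*\wedge\dots\wedge(z^{a^N})^*\otimes z^b,\qquad b=\sum a^l .$$
Such a term is killed by $\omega\circ F_*$ unless $\ell(a^l)\ge mn$ for all $l$ and $b\le\mu$. In that case $Nmn\le\ell(b)\le\ell(\mu)=Nmn$, so the term is $\pm\beta$. Therefore
$$\omega(F_*T_{\mathbf h})=C_{\mathbf h}\,x^{|\mathbf h|}\delta .$$

Take $A_i=F_*T_{\mathbf h}/C_{\mathbf h}$ for the two lists above. These maps are $G'$-equivariant and multihomogeneous, hence $\widehat G$-equivariant up to a character. The character is trivial on $G$, because $\zeta$ and $g_i\delta$ are $G$-invariant.

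(b) Suppose $A$ exists. Taking a multihomogeneous Taylor component and averaging, we may assume that $A$ is a $G'$-equivariant multihomogeneous polynomial.

The element $\beta$ is unchanged when $(v_i,u_i)$ is replaced by $(tv_i,t^{-1}u_i)$. So $\delta$ and $\omega$ have the same degree in $v_i$. Hence $A$ has degree $s_i$ in each of $v_i$ and $w_i$, and degree $N_j$ in $F_j$. By Cauchy's decomposition of $\operatorname{Sym}^{N_j}(U_j\otimes E_j^*)$, we have $A=F_*T(v,w)$ for an $S$-equivariant polynomial map $T$ into $\mathbf U$.

Evaluate at a frame $(v,w)$, with $F$ the coordinate projections. The equation $\omega(A)=f\delta$ says that the coefficient of $\beta$ in $T=T(v,w)$ is $1$. Regard $T$ as a linear map $P_d^{\otimes N}\to P_{Nd}$. Then $T(\Theta)\ne0$, where $\Theta$ is the antisymmetrisation of $\bigotimes_{a\in\Pi}z^a$.

Write $P_d^{\otimes N}=B_1\otimes\dots\otimes B_4$, where $B_i$ consists of the polynomials in $N$ copies of $z_i$ of degree at most $d_i$ in each. Let $j_i$ be the linear map on $B_i$ that takes all derivatives of total order at most $s_i$ and restricts them to the diagonal. Its kernel $B_i'$ is an $\mathrm{SL}_2$-submodule, since it consists of the sections vanishing to order greater than $s_i$ along the diagonal of $(\mathbb P^1)^N$.

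The map $j_1\otimes\dots\otimes j_4$ sends $\Theta$ to the collection of Wronskians with $|\mathbf h|\le s$. These vanish by (4). Hence
$$\Theta\in\sum_i B_1\otimes\dots\otimes B_i'\otimes\dots\otimes B_4 .$$

Now compare highest weights for the $i$th factor $\mathrm{SL}_2$.

* Every monomial occurring in $B_i'$ has degree greater than $s_i$. So the irreducible constituents of $B_i'$ have highest weight at most $Nd_i-2s_i-2$.
* The map $T$ has degree $2s_i$ in $(v_i,w_i)$. So its values lie in a sum of modules of highest weight at most $2s_i$.
* The target $P_{Nd}$ is isotypic of highest weight $Nd_i$.

By the Clebsch–Gordan rule, $T$ kills the $i$th summand. Thus $T(\Theta)=0$, a contradiction. ∎

### 8.3. The shear

Let $\varphi(x,\delta,\zeta)=(x,\delta,\zeta+f\delta)$, an automorphism of $\mathbb C^6$.

**A strong $C^k$ lift exists.** Put
$$a_1=\frac{x_1^{n-1}x_3^{m-1}\bar x_1^{\,n}}{|x_1|^{2n}+|x_3|^{2m}},\qquad a_2=\frac{x_1^{n-1}x_3^{m-1}\bar x_3^{\,m}}{|x_1|^{2n}+|x_3|^{2m}} .$$
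Give $x_1,x_3$ the weights $m,n$. Then $a_1,a_2$ are weighted homogeneous of degree $mn-m-n=km+1$. So they extend by zero to $C^k$ functions, and $a_1g_1+a_2g_2=f$.

By Lemma 9(a), the map
$$\Phi(v',\eta)=\big(v',\ \eta+a_1A_1(v')+a_2A_2(v')\big),\qquad v'\in V',$$
satisfies $p\Phi=\varphi p$. Freezing $a_1,a_2$ at a point $q$ gives an algebraic $G$-automorphism of $V$ that carries the scheme fibre over $q$ onto the scheme fibre over $\varphi(q)$. So $\Phi$ is a strong $C^k$ isomorphism from $(V,p)$ to $(V,\varphi^{-1}p)$.

**No holomorphic lift exists near $0$.** Suppose $\Psi$ is a $G$-biholomorphism between invariant neighbourhoods of $0$ with $p\Psi=\varphi p$. Then $\Psi(0)=0$.

The irreducible $G'$-module $W$ is nontrivial for both $\mathrm{SL}(E_0)$ and $\mathrm{SL}(E_1)$, so it does not occur in $V'$. Hence, writing $\Psi(v',0)=(\Psi'(v'),A(v'))$, the germ $\Psi'$ is invertible. It preserves $x$ and $\delta$. The equation $\zeta\circ\Psi=\zeta+f\delta$ now gives $\omega(A\circ\Psi'^{-1})=f\delta$, contradicting Lemma 9(b).

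**The manifolds.** Let
$$Q=\Big\{q\in\mathbb C^6:\sum_{j=1}^6|q_j|^{2j}<1\Big\},\qquad X=p^{-1}(Q),\qquad Y=p^{-1}(\varphi Q),$$
with quotient maps $p$ and $\varphi^{-1}p$. These Stein $G$-manifolds are strongly $C^k$ isomorphic, and they are not $G$-biholomorphic over any neighbourhood of $0\in Q$.

Finally, any $G$-biholomorphism $X\to Y$ fixes $0$. So it covers $\varphi\circ\theta$ for some automorphism $\theta$ of $Q$ fixing $0$. By Cartan's theorem $\theta$ is linear. It is diagonal, because $Q$ is a complex ellipsoid with distinct exponents. Diagonal maps lift to the centre of $\widehat G$, so $\varphi$ would have a holomorphic lift near $0$, which is impossible. ∎

## References

[A] M. Artin, *On the solutions of analytic equations*, Invent. Math. 5 (1968).

[BG] K. Brown, S. Gersten, *Algebraic K-theory as generalized sheaf cohomology*, Lecture Notes in Math. 341 (1973).

[Br] H. Brenner, *Continuous solutions to algebraic forcing equations*, arXiv:math/0608611.

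[C] H. Cartan, *Espaces fibrés analytiques*, Symposium Internacional de Topología Algebraica, Mexico (1958).

[FR] O. Forster, K. J. Ramspott, *Okasche Paare von Garben nicht-abelscher Gruppen*, Invent. Math. 1 (1966).

[GJ] P. Goerss, J. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[H] P. Heinzner, *Geometric invariant theory on Stein spaces*, Math. Ann. 289 (1991).

[KLS15] F. Kutzschebauch, F. Lárusson, G. W. Schwarz, *An Oka principle for equivariant isomorphisms*, J. reine angew. Math. 706 (2015); arXiv:1303.4779.

[KLS17] The same authors, *Homotopy principles for equivariant isomorphisms*, Trans. Amer. Math. Soc. 369 (2017); arXiv:1503.00797.

[KLS18] The same authors, *An equivariant parametric Oka principle for bundles of homogeneous spaces*, Math. Ann. 370 (2018); arXiv:1612.07372.

[KLS22] The same authors, *Equivariant Oka theory: survey of recent progress*, Complex Anal. Synerg. 8 (2022); arXiv:2112.03332.

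[KLS25] The same authors, *Parametric equivariant Oka principle*, arXiv:2511.01189.

[L] J. Leiterer, *On the similarity of holomorphic matrices*, arXiv:1703.09530.

[R] M. Roberts, *A note on coherent G-sheaves*, Math. Ann. 275 (1986).

[S] G. W. Schwarz, *An Oka principle for Stein G-manifolds*, arXiv:1608.05156.

[Sn] D. Snow, *Reductive group actions on Stein spaces*, Math. Ann. 259 (1982).

[St] L. Studer, *A homotopy theorem for Oka theory*, arXiv:1812.01530.

[T] F. Trèves, *Topological Vector Spaces, Distributions and Kernels*, Academic Press, 1967, Chapters 43, 44 and 50.
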